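\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$p$-nuclearity of crossed products by discrete groups]{$p$-nuclearity of $L^p$-operator crossed products by arbitrary discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

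\begin{abstract}
Let $p\in(1,\infty)\setminus\{2\}$ and let $\alpha$ be a $p$-completely isometric action of a discrete group $G$ on a unital $L^p$-operator algebra $A$. We prove that the reduced crossed product is $p$-nuclear if and only if $G$ is exact, $A$ is $p$-nuclear and the crossed product has the $p$-completely contractive approximation property. We also express the last condition in terms of $\alpha$. Neither the group nor the action has to be amenable. For example, the theorem of Z. Wang and S. Zhu on amenable groups extends to almost periodic actions of free groups. In particular $F^p_\lambda(\mathbb{F}_2)$ is $p$-nuclear, which answers a question of N. C. Phillips negatively and contradicts a published claim. The main tool is that every linear subspace of $M_n^p$ is $p$-nuclear.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for $p\neq2$, when the reduced $L^p$-operator crossed product of a unital algebra by a discrete group is $p$-nuclear. We start with some background and notation.

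\subsection{$L^p$-operator algebras}
By an \emph{$L^p$-operator algebra} we mean a norm closed subalgebra $A\subset\cB(E)$, where $E\neq0$ is a complex $L^p$-space. It is \emph{unital} if it contains the identity of $E$. Such algebras first appeared in the work of C. Herz on convolution operators \cite{Herz}. N. C. Phillips later introduced $L^p$-analogues of many $C^*$-algebraic constructions, crossed products among them \cite{Ph}.

Throughout, $q$ is the conjugate exponent of $p$, duality pairings are bilinear, and $M_n^p=\cB(l^p_n)$. An $m\times m$ matrix over a subspace of $\cB(E,E')$ is normed as an operator from $l^p_m(E)$ to $l^p_m(E')$. For a linear map $\varphi$ between such subspaces, $\varphi_m$ is its entrywise extension to matrices and $\|\varphi\|_{cb}=\sup_m\|\varphi_m\|$. We call $\varphi$ \emph{$p$-completely contractive} if $\|\varphi\|_{cb}\le1$, and \emph{$p$-completely isometric} if every $\varphi_m$ is isometric.

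For a map of rank one, $\|\varphi\|_{cb}=\|\varphi\|$. Hence pointwise convergence on a finite-dimensional domain implies convergence in $\|\cdot\|_{cb}$. Likewise, a small $\|\cdot\|_{cb}$-perturbation moves the range of a bounded finite-rank map into any given dense subspace.

\subsection{$L^p$-operator crossed products}
Let $\alpha$ be an action of a discrete group $G$ on $A\subset\cB(E)$ by isometric automorphisms. A finite sum $x=\sum_sa_s\lambda_s$ with $a_s\in A$ acts on $l^p(G,E)$ by the matrix
\begin{equation}\label{E:matrix}
x_{u,t}=\alpha_{u^{-1}}(a_{ut^{-1}}),\qquad u,t\in G.
\end{equation}
The \emph{reduced crossed product} $B=F^p_\lambda(G,A,\alpha)$ is the norm closure of these operators. When $A=\bC$ it is written $F^p_\lambda(G)$. The proofs in \cite{WZ} are carried out in this model. The norm of \cite{Ph}, a supremum over representations of $A$, is obtained by taking for $E$ a sufficiently large direct sum.

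For finite $S\subset G$, let $B_S$ be the space of sums $\sum_{s\in S}a_s\lambda_s$. If each $\alpha_s$ is $p$-completely isometric, then so is the inclusion $a\mapsto a\lambda_e$ of $A$ in $B$, and the coefficient maps $x\mapsto a_s=x_{e,s^{-1}}$ are $p$-completely contractive. We write $E_e(x)=a_e$.

\subsection{$p$-nuclearity}
The following notions are due to G. An, J.-J. Lee and Z.-J. Ruan \cite{ALR}.

\begin{defn}
A closed subspace $V\subset\cB(E)$ has the \emph{$p$-completely contractive approximation property} ($p$-CCAP) if $\mathrm{id}_V$ is a point-norm limit of $p$-completely contractive maps of finite rank. It is \emph{$p$-nuclear} if these maps can be taken of the form $\psi\varphi$, with $\varphi:V\to M_n^p$ and $\psi:M_n^p\to V$ both $p$-completely contractive.
\end{defn}

For $C^*$-algebras, C. Anantharaman-Delaroche \cite{AD} showed that a reduced crossed product is nuclear exactly when the algebra is nuclear and the action is amenable. The $L^p$-results so far have followed this pattern. It is shown in \cite{ALR} that $F^p_\lambda(G)$ is $p$-nuclear for amenable $G$. Z. Wang and S. Zhu \cite[Theorem 1.3]{WZ} proved, under separability assumptions, that for a $p$-completely isometric action of an amenable group the crossed product is $p$-nuclear if and only if $A$ is. (For amenable groups the full and reduced crossed products agree.) Y. C. Chung \cite{Chung} recently proved that $l^p$ uniform Roe algebras of spaces with property A are $p$-nuclear. Phillips asked whether $p$-nuclearity of $F^p_\lambda(G)$ forces $G$ to be amenable \cite[Problem 10.4]{PhProblems}, and a positive answer is stated in \cite{Wang}. We shall see that the answer is negative for every $p\neq2$.

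Two properties of groups take the place of amenability. The group $G$ is \emph{exact} if for each finite $S\subset G$ and $\eps>0$ there are a finite $F\subset G$ and probability measures $m_t$ on $Ft$ such that
\begin{equation}\label{E:exact}
\|m_{st}-m_t\|_1\le\eps,\qquad s\in S,\ t\in G;
\end{equation}
see \cite[Chapter 5]{BO}. We write $\Lambda_p(G)=1$ if the constant function $1$ is a pointwise limit of finitely supported functions $h$ of the form
\begin{equation}\label{E:Gilbert}
h(ut^{-1})=\la\xi_t,\eta_u\ra,\qquad \|\xi_t\|_{L^p(\Omega)}\le1,\quad\|\eta_u\|_{L^q(\Omega)}\le1 .
\end{equation}
By \cite[Theorem 5.4]{ALR} and \cite[Section 8]{Daws}, this holds if and only if $F^p_\lambda(G)$ has the $p$-CCAP. A weakly amenable group with Cowling--Haagerup constant $1$ is exact \cite[Chapter 12]{BO}, and it has $\Lambda_p(G)=1$ because Hilbert spaces embed isometrically in $L^p$. This covers amenable groups, free groups \cite{DCH} and groups acting properly on finite-dimensional CAT(0) cube complexes \cite{GH}.

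\begin{defn}
Let $\alpha$ be a $p$-completely isometric action of $G$ on $A$.
\begin{enumerate}
\item[(i)] $\alpha$ has the \emph{Fej\'er property} if $\mathrm{id}_B$ is a point-norm limit of $p$-completely contractive maps, each with range in some $B_S$.
\item[(ii)] $\alpha$ has the \emph{equivariant approximation property} if $\mathrm{id}_A$ is the point-norm limit of a net of $p$-completely contractive finite-rank maps $\theta_i$ with $\|\theta_i\alpha_s-\alpha_s\theta_i\|_{cb}\to0$ for all $s\in G$.
\end{enumerate}
\end{defn}

Related conditions for $p=2$ are the weak amenability of dynamical systems \cite{McKee} and the weak compactness of N. Ozawa and S. Popa \cite{OP}. Our main result is as follows.

\begin{thm}\label{T:main}
Let $p\in(1,\infty)\setminus\{2\}$ and let $\alpha$ be a $p$-completely isometric action of a discrete group $G$ on an $L^p$-operator algebra $A$. Consider the following statements.
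\begin{enumerate}
\item[(i)] $F^p_\lambda(G,A,\alpha)$ is $p$-nuclear.
\item[(ii)] $G$ is exact, $A$ is $p$-nuclear, and $F^p_\lambda(G,A,\alpha)$ has the $p$-CCAP.
\item[(iii)] $G$ is exact, $A$ is $p$-nuclear, and $\alpha$ has the Fej\'er property and the equivariant approximation property.
\end{enumerate}
Then \textup{(iii)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(i)}, and \textup{(i)} implies that $A$ is $p$-nuclear. If $A$ is unital, the three statements are equivalent.
\end{thm}

The proof depends on the next theorem, which is false for $p=2$.

\begin{thm}\label{T:subspace}
Let $p\in(1,\infty)\setminus\{2\}$, let $\cS$ be a linear subspace of $M_n^p$ and let $\eps>0$. Then there are an integer $N$ and linear maps $\varphi:\cS\to M_N^p$ and $\psi:M_N^p\to\cS$ with $\psi\varphi=\mathrm{id}_{\cS}$ and $\|\varphi\|_{cb}\|\psi\|_{cb}\le1+\eps$. In particular, $\cS$ is $p$-nuclear.
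\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(i)] For nonunital $A$, statements (ii) and (iii) of Theorem \ref{T:main} are only sufficient. Indeed, $F^p_\lambda(G,c_0(G),\alpha)$, with $\alpha$ the translation action, is $p$-nuclear for every $G$.
\item[(ii)] It is asked in \cite[Remark 1.4]{WZ} whether $\alpha$ may be assumed merely isometric. Example \ref{E:isometric} shows that it may not, even for $G=\bZ$.
\item[(iii)] The excluded exponents are already understood. A unital $2$-nuclear operator algebra is a $C^*$-algebra \cite[Corollary 7.1.8]{BLM}, so \cite{AD} applies when $p=2$. When $p=1$, the norm of a matrix on $l^1(G,E)$ is the supremum of the norms of its columns, and the columns of \eqref{E:matrix} all have the same norm. Thus $x\mapsto(x_{u,e})_u$ identifies $B$, at all matrix levels, with the closure of the finitely supported columns over $A$. So for every $G$, the algebra $B$ is $1$-nuclear if and only if $A$ is; compare \cite[Theorem 6.4]{ALR}.
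\item[(iv)] Apply Theorem \ref{T:subspace} to spaces of diagonal matrices. It follows that every finite-dimensional normed space is almost isometric to an almost $1$-complemented subspace of some $M_N^p$. Taking $l^1_k$ and dualizing, we see that the projective tensor product $l^p\widehat\otimes\,l^q$ has no finite cotype when $p\in(1,\infty)\setminus\{2\}$. See \cite{BNR} for earlier results on the cotype of such products.
\end{enumerate}
\end{rmk}

We give three applications, in all of which $p\in(1,\infty)\setminus\{2\}$.

\begin{cor}\label{C:group}
$F^p_\lambda(G)$ is $p$-nuclear if and only if $G$ is exact and $\Lambda_p(G)=1$. In particular, $F^p_\lambda(\mathbb{F}_2)$ is $p$-nuclear.
\end{cor}

This contradicts the main theorem of \cite{Wang}. In the arXiv version of that paper, the proof of the implication (ii)$\Rightarrow$(iii) takes a limit of maps built from the formal identity between the injective and projective tensor products of $M_n^p$ with $F^p_\lambda(G)$. The limit requires a bound on these maps that is independent of $n$, and none is given. We have not seen the proof in the journal version, whose abstract makes the same claim.

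A subgroup $H\le G$ is \emph{co-amenable} if the action of $G$ on $G/H$ has F\o lner sets. It acts \emph{almost periodically} on $A$ if all its orbits are relatively compact in norm.

\begin{cor}\label{C:action}
Let $G$ be exact with $\Lambda_p(G)=1$, and let $\alpha$ be a $p$-completely isometric action of $G$ on $A$.
\begin{enumerate}
\item[(i)] If $A$ is unital, then $F^p_\lambda(G,A,\alpha)$ is $p$-nuclear if and only if $A$ is $p$-nuclear and $\alpha$ has the equivariant approximation property.
\item[(ii)] Suppose that some co-amenable subgroup $H$ acts almost periodically on $A$, which need not be unital. Then $F^p_\lambda(G,A,\alpha)$ is $p$-nuclear if and only if $A$ is $p$-nuclear.
\end{enumerate}
\end{cor}

The case $H=\{e\}$ of (ii) is the theorem of Wang and Zhu for these $p$. The case $H=G$ includes trivial actions of free groups and their isometric actions on compact metric spaces. By Corollary \ref{C:group}, the hypothesis on $G$ cannot be weakened. Some hypothesis on the action is needed as well.

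\begin{cor}\label{C:Bernoulli}
Let $\alpha$ be the shift action of $G$ on the $p$-nuclear algebra $C(\{\pm1\}^G)$. Then $F^p_\lambda(G,C(\{\pm1\}^G),\alpha)$ is $p$-nuclear if and only if $G$ is amenable.
\end{cor}

Theorem \ref{T:subspace} is proved in Section 2 and Theorem \ref{T:main} in Section 3. The corollaries are deduced in Section 4.

\section{Proof of the factorization theorem}

Transposition exchanges $p$ and $q$ and preserves $\|\cdot\|_{cb}$. We therefore assume $p>2$ in this section.

The idea is to build maps through a matrix algebra which see only prescribed submatrices of a matrix. We obtain them by taking tensor powers of a few operators defined on $\bC^4$. Tensor powers were used in a similar way by A. Bhaskara and A. Vijayaraghavan \cite{BV} to amplify gaps between $p\to p$ norms.

\subsection{Auxiliary results}
Let $L^t_4$ be $\bC^4$ with the norm $\|x\|_t=(\frac14\sum|x_k|^t)^{1/t}$ and the pairing $\la x,x'\ra=\frac14\sum x_kx'_k$. Fix $r$ with $\max\{2,p/2\}<r<p$. Its conjugate exponent satisfies $q<r'<2$. Put
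\[
\Sigma_0=\{\pm1\}^4,\qquad \Sigma_\pm=\{x\in\Sigma_0:x_1x_2x_3x_4=\pm1\}.
\]
We call the symbols $0,+,-$ \emph{types}. Each of $\Sigma_+$ and $\Sigma_-$ consists of an orthonormal basis of $L^2_4$ and its negatives. In particular,
\begin{equation}\label{E:cov}
\bE(x_kx_l)=\delta_{kl}\quad\text{if $x$ is uniformly distributed on $\Sigma_0$, $\Sigma_+$ or $\Sigma_-$.}
\end{equation}

\begin{lem}\label{L:gadget}
For each type $\tau$ there are finite weighted sets $\Omega_\tau,\Omega'_\tau$ and linear contractions
\[
\Gamma_\tau:L^r_4\to L^p(\Omega_\tau),\qquad R_\tau:L^{r'}_4\to L^q(\Omega'_\tau)
\]
each of which preserves the norm of $x$ if and only if $x\in\bC\Sigma_\tau$. For $x\in\Sigma_\tau$, the functions $|\Gamma_\tau x|$ and $|R_\tau x|$ take values in $\{0,1\}$.
\end{lem}

\begin{proof}
Let $\Gamma_\pm x\in l^p_4$ be the vector of coefficients of $x$ in an orthonormal basis contained in $\Sigma_\pm$. Then $\|\Gamma_\pm x\|_p\le\|x\|_2\le\|x\|_r$, with equality throughout exactly when $x\in\bC\Sigma_\pm$.

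Let $\Gamma_0x$ be the function with the twelve values $(x_k\pm x_l)/2$, $k<l$, each point having mass $1/6$. Then $\|\Gamma_0x\|_2=\|x\|_2$ and $\|\Gamma_0x\|_\infty\le\|x\|_\infty$. Summing the inequality
\[
|a+b|^4+|a-b|^4\le2|a|^4+2|b|^4+12|a|^2|b|^2
\]
over the six pairs gives $\|\Gamma_0x\|_4\le\|x\|_2$. By the Riesz--Thorin theorem, $\|\Gamma_0x\|_p\le\|x\|_{\max\{2,p/2\}}\le\|x\|_r$. Suppose $\|\Gamma_0x\|_p=\|x\|_r=1$. Then $|x_k|=1$ for all $k$, so $|\Gamma_0x|\le1$ and $\|\Gamma_0x\|_2=\|\Gamma_0x\|_p=1$. Hence $|\Gamma_0x|$ takes values in $\{0,1\}$, which means that $x_k=\pm x_l$ for all $k,l$. The converse is clear.

To construct $R_\tau$, put
\[
J_0x=\Big(\frac{x_k+\ii x_l}{\sqrt2}\Big)_{k\neq l},\qquad J_\pm x=\Big(J_0x,\ \big(2\la x,x'\ra\big)_{x'\in\Sigma_\mp}\Big).
\]
Each index set carries the uniform probability, and the two parts of $J_\pm$ have weight $1/2$. Then $J_\tau$ is an isometry of $L^2_4$ into the $L^2$-space of a probability space. If all $|x_k|=1$, then $|J_\tau x|\equiv1$ if and only if $x\in\bT\Sigma_\tau$. This is because $|x_k+\ii x_l|^2=2+2\operatorname{Im}(x_k\bar x_l)$, and because two sign vectors satisfy $|\la x,x'\ra|=1/2$ exactly when they have opposite parity.

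Let $R_\tau x=(x,J_\tau x)$, the two parts having weights $1-\vartheta$ and $\vartheta$. Choose $\vartheta>0$ so small that
\[
f(t)=(1-\vartheta)t^{q/r'}+\vartheta\Big(1+\frac q2\big(t^{2/r'}-1\big)\Big)
\]
is strictly concave on $[0,4]$. This is possible since $q/r'<1<2/r'$. If $\|x\|_{r'}=1$, the numbers $t_k=|x_k|^{r'}$ lie in $[0,4]$ and have mean $1$. Using $s^{q/2}\le1+\frac q2(s-1)$, we get
\[
\|R_\tau x\|_q^q\le(1-\vartheta)\|x\|_q^q+\vartheta\|x\|_2^q\le\frac14\sum_kf(t_k)\le f(1)=1.
\]
Equality holds if and only if all $|x_k|=1$ and $|J_\tau x|\equiv1$.
\end{proof}

Let $Y$ and $Z$ be disjoint finite sets. We norm a matrix $T\in\bC^{Y\times Z}$ as an operator from $l^p(Z)$ to $l^p(Y)$. Suppose that each $b\in Y\cup Z$ has been given a type $\tau(b)$. Let $T^\pm$ be the submatrix obtained by deleting all rows and columns of type $\mp$, and put
\[
\Phi(T)=\big[T_{yz}\,\Gamma_{\tau(y)}R_{\tau(z)}^*\big]:\ \bigoplus_{z}L^p(\Omega'_{\tau(z)})\longrightarrow\bigoplus_{y}L^p(\Omega_{\tau(y)}),
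\]
where the sums are $l^p$-sums.

\begin{lem}\label{L:rigid}
We have $\|\Phi(T)\|\le\|T\|$. For each $\eps>0$ there is $\delta>0$, independent of $Y$, $Z$ and $\tau$, such that
\[
\|\Phi(T)\|\ge(1-\delta)\|T\|\quad\Longrightarrow\quad\max_\pm\|T^\pm\|\ge(1-\eps)\|T\|.
\]
\end{lem}

\begin{proof}
The operator $T\otimes\mathrm{id}:l^p(Z,L^t_4)\to l^p(Y,L^t_4)$ has norm $\|T\|$ for $t=p$ by Fubini's theorem, and for $t=2$ by the Marcinkiewicz--Zygmund theorem. By interpolation the same holds for $t=r$. This gives the first assertion.

For the second, consider a sequence of typed matrices with $\|T\|=1$ and $\|\Phi(T)\|\to1$; we suppress the index. It suffices to show that $\max_\pm\|T^\pm\|\to1$ along a subsequence. Let $K_\tau\subset L^r_4$ and $K'_\tau\subset L^{r'}_4$ be the images of the closed unit balls under $R_\tau^*$ and $\Gamma_\tau^*$. There are unit vectors $\xi\in l^p(Z)$, $\eta\in l^q(Y)$ and points $x_z\in K_{\tau(z)}$, $x'_y\in K'_{\tau(y)}$ with
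\begin{equation}\label{E:near}
\sum_{y,z}T_{yz}\,\eta_y\xi_z\la x_z,x'_y\ra\longrightarrow1 .
\end{equation}

If $x\in K_\tau$ has norm one, then $R_\tau$ preserves the norm of its norming functional, so $x\in\bT\Sigma_\tau$. By compactness, for each $\kappa>0$ there is $C$ such that
\[
\operatorname{dist}(x,\bT\Sigma_\tau)^p\le\kappa+C(1-\|x\|_r^p),\qquad x\in K_\tau.
\]
By \eqref{E:near}, $\sum_z|\xi_z|^p\|x_z\|_r^p\to1$. Hence $\sum_z|\xi_z|^p\operatorname{dist}(x_z,\bT\Sigma_{\tau(z)})^p\to0$. The same argument applies to the $x'_y$, with exponent $q$. Replacing each point by a nearest one and absorbing the phases in $\xi$ and $\eta$, we may assume that \eqref{E:near} holds with $x_z\in\Sigma_{\tau(z)}$ and $x'_y\in\Sigma_{\tau(y)}$.

Regard $\Sigma_0$ as a group, with coordinate characters $\chi_1,\dots,\chi_4$. Define an operator on $L^p(\Sigma_0)$ by
\[
(Mg)(v)=\sum_{y,z}T_{yz}\,\eta_y\xi_z\,g(vx_zx'_y).
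\]
It is a contraction, since by H\"older's inequality
\begin{align*}
|\la Mg,h\ra|&=\Big|\bE_v\sum_{y,z}T_{yz}\,\eta_yh(vx'_y)\,\xi_zg(vx_z)\Big|\\
&\le\bE_v\,\big\|(\xi_zg(vx_z))_z\big\|_p\,\big\|(\eta_yh(vx'_y))_y\big\|_q\le\|g\|_p\|h\|_q .
\end{align*}
It is also a Fourier multiplier, with symbol $m(\chi)=\sum T_{yz}\eta_y\xi_z\chi(x_zx'_y)$. By \eqref{E:near}, $\frac14\sum_km(\chi_k)\to1$, so $m(\chi_k)\to1$ for each $k$.

Pass to a subsequence along which $M$ converges to a contractive multiplier $M_\infty$. We now argue as in T. And\^o's study of contractive projections \cite{Ando}. The function $g=\chi_1+\chi_2+\chi_3$ is fixed by $M_\infty$. By uniqueness of norming functionals, $g|g|^{p-2}$ is fixed by $M_\infty^*$, which has the same symbol. The Fourier coefficient of $g|g|^{p-2}$ at $\chi_1\chi_2\chi_3$ is $(3^{p-1}-3)/4$, and this is nonzero because $p\ne2$. Therefore $m(\chi_1\chi_2\chi_3)\to1$.

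Let $\pi=\chi_1\chi_2\chi_3\chi_4$ be the parity. We have shown that
\[
\frac{m(\chi_4)+m(\chi_1\chi_2\chi_3)}2=\sum_{\pi(x'_y)=\pi(x_z)}T_{yz}\,\eta_y\chi_4(x'_y)\,\xi_z\chi_4(x_z)\longrightarrow1 .
\]
This sum is a matrix coefficient, at unit vectors, of the direct sum of a submatrix of $T^+$ and a submatrix of $T^-$. Hence its modulus is at most $\max_\pm\|T^\pm\|$.
\end{proof}

The $L^p$-space of a finite weighted set is isometric to some $l^p_m$. So $\Phi(T)$ is again a scalar matrix, and its rows and columns inherit types from $Y$ and $Z$. We may thus iterate:
\[
\Phi^N(T)=\big[T_{yz}(\Gamma_{\tau(y)}R^*_{\tau(z)})^{\otimes N}\big],\qquad\Phi^N(T)^\pm=\Phi^N(T^\pm).
\]

\begin{lem}\label{L:power}
For each $\eps\in(0,1)$ there is $N$ such that every typed matrix $T$ satisfies
\[
\|\Phi^N(T)\|\le\max_\pm\|T^\pm\|+\eps\|T\|.
\]
\end{lem}

\begin{proof}
Take $\delta\in(0,1)$ from Lemma \ref{L:rigid} and $N$ with $(1-\delta)^N<\eps$. Let $\|T\|=1$. The numbers $t_n=\|\Phi^n(T)\|$ are nonincreasing, and we may assume $t_N>\eps$. Then $t_{n+1}\ge(1-\delta)t_n$ for some $n<N$. Applying Lemma \ref{L:rigid} to $\Phi^n(T)$ gives
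\[
\max_\pm\|T^\pm\|\ge\max_\pm\|\Phi^n(T)^\pm\|\ge(1-\eps)t_n\ge t_N-\eps.\qedhere
\]
\end{proof}

For $W\subset Y\cup Z$, let $T_W$ be the submatrix of $T$ with rows in $W\cap Y$ and columns in $W\cap Z$.

\begin{lem}\label{L:window}
Let $\cW$ be a family of subsets of $Y\cup Z$ which covers $Y\cup Z$, and let $\eps>0$. Then there are an integer $d$ and linear maps $\varphi:\bC^{Y\times Z}\to M_d^p$ and $\psi:M_d^p\to\bC^{Y\times Z}$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\varphi_m(T)\|\le\max_{W\in\cW}\|T_W\|+\eps\|T\|$ for every $m$ and every $Y\times Z$ matrix $T$ with $m\times m$ blocks as entries.
\item[(ii)] For each $W\in\cW$, the map $X\mapsto\psi(X)_W$ is $p$-completely contractive, and $\psi(\varphi(T))_W=T_W$ for all $T$.
\end{enumerate}
\end{lem}

\begin{proof}
We may use a space of rectangular matrices in place of $M_d^p$, since it is a corner of a square matrix algebra.

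\emph{Step 1.} Suppose that $\cW$ is the family of independent sets of a graph on $Y\cup Z$ with $k\ge1$ edges. (If there are no edges, take identity maps.) For an edge $\gamma$, let $\tau_\gamma$ give the types $+$ and $-$ to its two endpoints and the type $0$ to all other points. For each choice $c=(c_\gamma)$ of signs, put
\[
W_c=\{b\in Y\cup Z:\tau_\gamma(b)\in\{0,c_\gamma\}\text{ for all }\gamma\}.
\]
These sets are independent, and every independent set lies in one of them. Take $N$ from Lemma \ref{L:power} for $\eps/k$, and define
\[
\varphi(T)=\Big[T_{yz}\bigotimes_\gamma\big(\Gamma_{\tau_\gamma(y)}R^*_{\tau_\gamma(z)}\big)^{\otimes N}\Big].
\]
Applying Lemma \ref{L:power} once for each edge gives (i). The lemma applies at every matrix level because $N$ does not depend on the size of $T$.

Let $x_{\gamma,l}$, for $\gamma$ an edge and $1\le l\le N$, be independent and uniformly distributed on $\Sigma_0$. For an operator $X=[X_{yz}]$ between the same spaces as $\varphi(T)$, put
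\[
w_z=\bigotimes_{\gamma,l}\overline{R_{\tau_\gamma(z)}x_{\gamma,l}},\qquad
v_y=\bigotimes_{\gamma,l}\overline{\Gamma_{\tau_\gamma(y)}x_{\gamma,l}},\qquad
\psi(X)_{yz}=\bE\la X_{yz}w_z,v_y\ra .
\]
The integrand is a quadratic form in each of the real vectors $x_{\gamma,l}$. By \eqref{E:cov}, for any given $c$ the value of $\psi(X)$ is unchanged if we let each $x_{\gamma,l}$ be uniform on $\Sigma_{c_\gamma}$ instead. Fix $c$ and do so.

For $x\in\Sigma_\tau$, Lemma \ref{L:gadget} shows that $|R_\tau x|$ and $|\Gamma_\tau x|$ are indicator functions of sets of measure one. Thus $R_\tau^*\overline{R_\tau x}$ lies in the unit ball of $L^r_4$ and pairs with $x$ to give $1$, so it equals $x$. Also $\la\Gamma_\tau x,\overline{\Gamma_\tau x}\ra=1$. Consequently, for $y,z\in W_c$, the vectors $w_z$ and $v_y$ have norm one in $L^p$ and $L^q$ respectively, and
\[
\la\varphi(T)_{yz}w_z,v_y\ra=T_{yz}.
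\]
The map $X\mapsto[\la X_{yz}w_z,v_y\ra]_{y,z\in W_c}$ multiplies $X$ on each side by a contraction. Taking expectations gives (ii).

\emph{Step 2.} We reduce the general case to Step 1 by a covering construction of I. Hodkinson and M. Otto \cite{HO}. Let $\mathcal C$ be the family of subsets of $Y\cup Z$ which lie in no member of $\cW$. Each $C\in\mathcal C$ has at least two elements. A \emph{lift} of $b\in Y\cup Z$ is a pair $(b,\kappa)$, where $\kappa$ assigns a label $\kappa_C\in\{1,\dots,|C|-1\}$ to every $C\in\mathcal C$ containing $b$. Join distinct lifts $(b,\kappa)$ and $(b',\kappa')$ by an edge if $b=b'$, or if $\kappa_C=\kappa'_C$ for some $C$ containing both $b$ and $b'$.

An independent set of lifts projects injectively into $Y\cup Z$. By the pigeonhole principle its image is not in $\mathcal C$, so the image lies in a member of $\cW$. Let $\hat\varphi,\hat\psi$ be the maps of Step 1 for this graph and a tolerance $\eps'$. Put $\hat T_{(y,\kappa),(z,\kappa')}=T_{yz}$ and $\varphi(T)=\hat\varphi(\hat T)$. The map $T\mapsto\hat T$ has finite $\|\cdot\|_{cb}$, so (i) holds if $\eps'$ is small enough.

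Let $\psi(X)_{yz}$ be the average of the entries of $\hat\psi(X)$ over all nonadjacent pairs of lifts of $y$ and $z$, or $0$ if there is no such pair. Fix $W\in\cW$. Independently for each $C\in\mathcal C$, choose a uniformly random injection of $W\cap C$ into $\{1,\dots,|C|-1\}$; this is possible because $C\not\subset W$. We obtain random lifts $\hat b$ of the points $b\in W$, and they form an independent set. For $y,z\in W$, the pair $(\hat y,\hat z)$ is uniformly distributed over the nonadjacent pairs of lifts. Hence
\[
\psi(X)_W=\bE\big[\hat\psi(X)_{\hat y\hat z}\big]_{y,z\in W},
\]
and (ii) follows from Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{T:subspace}}
Let $k=\dim\cS\ge1$ and $\eps\in(0,1)$.

\emph{Step 1. We replace $\cS$ by a space of matrices whose entries are multiples of single coordinates.}
Choose a basis $(\ell_b)_{b\in\bZ/k}$ of the dual space of $\cS$. Put $\mathsf H=\bZ/4\times\bZ/k$ and $\ell_{(a,b)}=\ii^a\ell_b$. The convex hull of the $\ell_h$, $h\in\mathsf H$, is a neighbourhood of $0$. After scaling the basis, we may assume that it contains each functional taking $T\in\cS$ to one of its entries.

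Let $L$ be large and $d=nL$. Let $P$ be the $L\times L$ matrix with all entries $1/L$. Since $P$ has rank one and norm one, $T\mapsto T\otimes P$ is $p$-completely isometric. Index $d\times d$ matrices by $\bZ/d$. We can choose independent random elements $g(u,t)\in\mathsf H$, for $u,t\in\bZ/d$, such that
\[
D(T)=L^{-1}\big[\ell_{g(u,t)}(T)\big]_{u,t}
\]
has expectation $T\otimes P$ for all $T\in\cS$.

For fixed $T$, the matrix $\Delta=D(T)-T\otimes P$ has independent centred entries of size $O(1/L)$. So its norm on $l^\infty_d$ is $O(1)$, and
\[
\bE\|\Delta\|_{\cB(l^2_d)}^4\le\bE\operatorname{tr}\big((\Delta\Delta^*)^2\big)=O(d^3L^{-4})=O(1/L).
\]
By the Riesz--Thorin theorem, its norm on $l^p_d$ tends to $0$ in probability. Applying this to a basis of $\cS$, we can fix $L$ and $g$ so that $D$ is within $\eps$ of $T\mapsto T\otimes P$ in $\|\cdot\|_{cb}$. Then $D$ is injective, and
\[
\|D\|_{cb}\le1+\eps,\qquad\|D^{-1}:D(\cS)\to\cS\|_{cb}\le(1-\eps)^{-1}.
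\]

\emph{Step 2. We place random copies of $D(T)$ in a larger matrix.}
The aim is that the position of an entry should reveal nothing about $(u,t)$ except $g(u,t)$. We use the private simultaneous messages protocol of U. Feige, J. Kilian and M. Naor \cite{FKN}. Put
\[
Y=\bZ/d\times\mathsf H^{\bZ/d},\qquad Z=\bZ/d\times\mathsf H,\qquad \gamma\big((j',f),(j,h)\big)=f(j)-h\in\mathsf H .
\]
For $\omega=(a,j_1,j_2,\rho)\in\bZ/4\times\bZ/d\times\bZ/d\times\mathsf H^{\bZ/d}$, define injections $y_\omega:\bZ/d\to Y$ and $z_\omega:\bZ/d\to Z$ by
\begin{align*}
y_\omega(u)&=\big(u+j_1,\ j\mapsto(a,0)+g(u,j-j_2)+\rho(j)\big),\\
z_\omega(t)&=\big(t+j_2,\ \rho(t+j_2)\big).
\end{align*}
Then $\gamma(y_\omega(u),z_\omega(t))=(a,0)+g(u,t)$. Moreover, for fixed $u,t,a$,
\begin{equation}\label{E:private}
(j_1,j_2,\rho)\mapsto(y_\omega(u),z_\omega(t))\ \text{ is a bijection onto }\ \gamma^{-1}\big((a,0)+g(u,t)\big).
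\end{equation}
Indeed, the first coordinates of the two points determine $j_1$ and $j_2$, and the second coordinate of $y_\omega(u)$ then determines $\rho$.

Let $W_\omega$ be the union of the ranges of $y_\omega$ and $z_\omega$. These sets cover $Y\cup Z$. Put $U(T)=L^{-1}[\ell_{\gamma(y,z)}(T)]_{y,z}$. Up to the order of rows and columns, $U(T)_{W_\omega}=\ii^aD(T)$.

\emph{Step 3. The factorization.}
Apply Lemma \ref{L:window} to the family $\{W_\omega\}$ with tolerance $\eps/\|U\|_{cb}$, and let $\varphi,\psi$ be the resulting maps. By part (i) of that lemma, $\|\varphi U\|_{cb}\le1+2\eps$. With $\omega$ uniformly distributed, define
\[
\Psi(X)_{ut}=\bE_\omega\,\ii^{-a}\,\psi(X)_{y_\omega(u),z_\omega(t)} .
\]
By part (ii), $\Psi$ is $p$-completely contractive and $\Psi\varphi U=D$.

It remains to see that $\Psi$ takes values in $D(\cS)$. Let $\sigma(h)$ be the average of the entries of $\psi(X)$ over $\gamma^{-1}(h)$. If $g(u,t)=(a',b)$, then \eqref{E:private} gives
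\[
\Psi(X)_{ut}=\frac14\sum_{a}\ii^{-a}\sigma(a+a',b)=\ii^{a'}\cdot\frac14\sum_a\ii^{-a}\sigma(a,b).
\]
Thus $\Psi(X)=D(T)$, where $T\in\cS$ is defined by $\ell_b(T)=\frac L4\sum_a\ii^{-a}\sigma(a,b)$ for all $b$. The maps $\varphi U$ and $D^{-1}\Psi$ therefore factor $\mathrm{id}_\cS$ through a matrix algebra. The product of their $\|\cdot\|_{cb}$-norms is at most $(1+2\eps)/(1-\eps)$, and $\eps$ was arbitrary. \qed

\section{Proof of the main result}

\subsection{Auxiliary results}
We first record the usual estimate for Schur multipliers. Let $\xi_t\in L^p(\Omega)$ and $\eta_u\in L^q(\Omega)$, for $t,u\in G$, have norm at most one. Let $x\in\cB(l^p(G,E))$, and let $f\in l^p(G,E)$ and $f'\in l^q(G,E^*)$ be finitely supported. Then
\begin{equation}\label{E:Schur}
\sum_{u,t}\la\xi_t,\eta_u\ra\la x_{u,t}f_t,f'_u\ra=\int_\Omega\big\la x\,(\xi_t(\omega)f_t)_t,\ (\eta_u(\omega)f'_u)_u\big\ra\,d\omega .
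\end{equation}
By H\"older's inequality, $[x_{u,t}]\mapsto[\la\xi_t,\eta_u\ra x_{u,t}]$ is contractive. Replacing $E$ by $l^p_m(E)$ shows that it is $p$-completely contractive.

For finite $F\subset G$, the compression $c_F(x)=[x_{u,t}]_{u,t\in F}$ is a $p$-completely contractive map from $B$ to the $F\times F$ matrices over $A$. The next lemma is a form of the operator norm localization property; compare \cite{Sako,Chung}.

\begin{lem}\label{L:local}
Let $G$ be exact and let $\alpha$ be $p$-completely isometric. For each finite $S\subset G$ and $\eps>0$ there is a finite $F\subset G$ such that $\|x\|\le(1+\eps)\|c_F(x)\|$ for all matrices $x$ over $B_S$.
\end{lem}

\begin{proof}
Choose a symmetric $F$ and measures $m_t$ as in \eqref{E:exact}, with tolerance $\delta$. Use \eqref{E:Schur} with $\Omega=G$, $\xi_t=m_t^{1/p}$ and $\eta_u=m_u^{1/q}$. At a point $g\in\Omega$, only indices $t,u\in Fg$ contribute. Since $x_{ug,tg}=\alpha_{g^{-1}}(x_{u,t})$, we have $\|c_{Fg}(x)\|=\|c_F(x)\|$. Hence $x'=[\la\xi_t,\eta_u\ra x_{u,t}]$ satisfies $\|x'\|\le\|c_F(x)\|$.

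For $s\in S$ we have $1\ge\la\xi_t,\eta_{st}\ra\ge\sum_g\min\{m_t(g),m_{st}(g)\}\ge1-\delta$. So $\|x-x'\|\le\delta|S|\,\|x\|$, and it suffices to take $\delta$ small.
\end{proof}

The next lemma takes the place of the multiplicative domain argument for $C^*$-algebras.

\begin{lem}\label{L:mult}
Let $p\in(1,\infty)$ and $\eps>0$. There is $\delta>0$ with the following property. Let $C\subset\cB(E)$ be a unital subalgebra, let $u\in C$ be an invertible isometry, and let $T:C\to\cB(E)$ be $p$-completely contractive with $\|T(1)-1\|\le\delta$ and $\|T(u)-u\|\le\delta$. Then the maps
\[
x\mapsto T(xu)-T(x)u\qquad\text{and}\qquad x\mapsto T(ux)-uT(x)
\]
have $\|\cdot\|_{cb}$-norm at most $\eps$.
\end{lem}

\begin{proof}
For $t>0$ put
\[
N(t)=\max\{|a+b|^p+t^p|a-b|^p:a,b\in\bC,\ |a|^p+|b|^p=2\}.
\]
Here $|a+b|^p\le2^p$, with equality only if $a=b$. So $a-b\to0$ at the maximizers as $t\to0$, and $N(t)=2^p+o(t^p)$. If $\|x\|\le1$, the matrix
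\[
\begin{pmatrix}u&1\\txu&-tx\end{pmatrix}=\begin{pmatrix}1&0\\0&x\end{pmatrix}\begin{pmatrix}1&1\\t&-t\end{pmatrix}\begin{pmatrix}u&0\\0&1\end{pmatrix}
\]
has norm at most $(N(t)/2)^{1/p}$. Apply its image under $T_2$ to the vector $(\xi,u\xi)$, where $\|\xi\|=1$. This gives
\[
(2-2\delta)^p+t^p\|(T(xu)-T(x)u)\xi\|^p\le N(t).
\]
Choosing first $t$ and then $\delta$ small, we get $\|T(xu)-T(x)u\|\le\eps$. The same argument applies to $T_m$ and $1_m\otimes u$. The second map is treated by passing to adjoints on $E^*$.
\end{proof}

We shall need the following case of G. Pisier's factorization theorem \cite{Pisier}; see also \cite[Section 4]{Daws}. A $p$-completely contractive map $\psi:M_n^p\to\cB(E')$ has the form $\psi(b)=V\pi(b)W$, where $V$ and $W$ are contractions and $\pi(b)$ is the operator induced by $1\otimes b$ on a subquotient of some space $L^p(\Omega,l^p_n)$. Lifting vectors and extending functionals, we obtain maps $w:E'\to L^p(\Omega,l^p_n)$ and $v:(E')^*\to L^q(\Omega,l^q_n)$, not necessarily linear, such that
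\begin{equation}\label{E:Pisier}
\la\psi(b)\xi,\eta\ra=\la(1\otimes b)w(\xi),v(\eta)\ra,\qquad\|w(\xi)\|\le\|\xi\|,\quad\|v(\eta)\|\le\|\eta\|.
\end{equation}

\begin{lem}\label{L:exact}
Let $p\in(1,\infty)\setminus\{2\}$ and $\eps>0$. There is $\delta>0$ with the following property. Let $S$ be a finite symmetric subset of a group $G$ with $e\in S$. Suppose that $\psi:M_n^p\to\cB(l^p(G))$ is $p$-completely contractive and that $b_s\in M_n^p$ are contractions with $\|\psi(b_s)-\lambda_s\|\le\delta$ for $s\in S$. Then there are probability measures $m_t$ on $S^nt$ satisfying \eqref{E:exact}.
\end{lem}

\begin{proof}
We may compress to the subgroup generated by $S$ and afterwards translate the measures to its right cosets. So assume that $G$ is countable. Passing to adjoints if necessary, assume that $p<2$. Below, $o(1)$ denotes quantities which tend to $0$ with $\delta$, at a rate depending only on $p$.

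Take $w,v$ as in \eqref{E:Pisier}. Put $w_t=w(\delta_t)$, $f_t(\omega)=\|w_t(\omega)\|_p$ and $g_t(\omega)=\|v(\delta_t)(\omega)\|_q$. For $s\in S$, formula \eqref{E:Pisier} with $b=b_s$ and with $b=b_e$ gives
\[
\int f_tg_{st}\ge1-\delta,\qquad\int f_{st}g_{st}\ge1-\delta.
\]
Thus $\|f_t+f_{st}\|_p\ge2-2\delta$. By uniform convexity $\|f_t-f_{st}\|_p=o(1)$, and so $\|f_t^p-f_{st}^p\|_1=o(1)$.

Next we show that the $w_t$ are almost disjointly supported, following L. E. Dor \cite{Dor}. For finitely supported $c\in l^p(G)$, testing $(1\otimes b_e)\sum c_tw_t$ against the vectors $v(\eta)$ gives
\[
\Big\|\sum_tc_tw_t\Big\|\ge\|\psi(b_e)c\|_p\ge(1-\delta)\|c\|_p.
\]
Regard the $w_t$ as scalar functions on $\Omega\times\{1,\dots,n\}$, which we may take to be $\sigma$-finite. Let $c\ge0$ and $\|c\|_p=1$. Averaging over signs and using H\"older's inequality, we get
\begin{align*}
(1-\delta)^p\le\int\Big(\sum_tc_t^2|w_t|^2\Big)^{p/2}&\le\int\Big(\max_tc_t^p|w_t|^p\Big)^{1-p/2}\Big(\sum_tc_t^p|w_t|^p\Big)^{p/2}\\
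&\le\Big(\int\max_tc_t^p|w_t|^p\Big)^{1-p/2}.
\end{align*}
The families $(\phi_t)$ of functions with $\phi_t\ge0$ and $\sum\phi_t\le1$ form a weak-$*$ compact convex set. By the minimax theorem, one such family satisfies $\int\phi_t|w_t|^p\ge(1-\delta)^{2p/(2-p)}$ for all $t$. The sets $D_t=\{\phi_t>1/2\}$ are disjoint, and the integral of $|w_t|^p$ off $D_t$ is $o(1)$.

Put $\rho_t(\omega)=\|(1_{D_t}w_t)(\omega)\|_p^p$. Then
\[
\|\rho_t\|_1=1-o(1),\qquad\|\rho_{st}-\rho_t\|_1=o(1)\quad(s\in S).
\]
For each $\omega$, the set $I(\omega)=\{t:\rho_t(\omega)>0\}$ has at most $n$ elements. Give it the graph structure with edges $\{t,st\}$, $s\in S$. For $t\in I(\omega)$, let $\nu_{t,\omega}$ be the uniform probability on the connected component of $t$. It is supported in $S^nt$, and $\nu_{st,\omega}=\nu_{t,\omega}$ whenever $t,st\in I(\omega)$. Hence the measures $m'_t=\int\rho_t(\omega)\nu_{t,\omega}\,d\omega$ satisfy $\|m'_{st}-m'_t\|_1\le\|\rho_{st}-\rho_t\|_1$. Normalizing them finishes the proof.
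\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
If $B$ is $p$-nuclear, then so is $A$: compose the approximating maps with the inclusion $A\subset B$ and with $E_e$.

\smallskip
(iii)$\Rightarrow$(ii). Fix a finite subset of $B$ and $\eps>0$. By the Fej\'er property there is a $p$-completely contractive map $M:B\to B_S$ which is within $\eps$ of the identity on this subset. Take $F$ from Lemma \ref{L:local}, and let $(\theta_i)$ be given by the equivariant approximation property. Define finite-rank maps on $B_S$ by
\[
\hat\theta_i\Big(\sum_{s\in S}a_s\lambda_s\Big)=\sum_{s\in S}\theta_i(a_s)\lambda_s .
\]
The entries of $c_F(\hat\theta_i(x))$ are $\alpha_{u^{-1}}\theta_i(a_{ut^{-1}})$. Applying $\theta_i$ entrywise to $c_F(x)$ gives instead $\theta_i\alpha_{u^{-1}}(a_{ut^{-1}})$. Hence
\[
\|\hat\theta_i\|_{cb}\le(1+\eps)\Big(1+|F|^2\max_{u\in F}\|\alpha_{u^{-1}}\theta_i-\theta_i\alpha_{u^{-1}}\|_{cb}\Big),
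\]
and the right side tends to $1+\eps$. Also $\hat\theta_iM\to M$ pointwise. After rescaling, the maps $\hat\theta_iM$ show that $B$ has the $p$-CCAP.

\smallskip
(ii)$\Rightarrow$(i). By perturbing and rescaling, we may approximate $\mathrm{id}_B$ by $p$-completely contractive maps whose range is a finite-dimensional subspace $V$ of some $B_S$. It therefore suffices to show that every such $V$ is $p$-nuclear.

Let $\eps\in(0,1)$ and take $F$ from Lemma \ref{L:local}. Since $A$ is $p$-nuclear, there are $p$-completely contractive maps $\varphi:A\to M_n^p$ and $\psi:M_n^p\to A$ such that $(\psi\varphi)_{|F|}$ is within $\eps$ of the identity, in $\|\cdot\|_{cb}$, on the finite-dimensional space $c_F(V)$. Then
\[
j=\varphi_{|F|}\circ c_F:V\longrightarrow M^p_{n|F|}
\]
is $p$-completely contractive and injective, and its inverse on $j(V)$ has $\|\cdot\|_{cb}$-norm at most $(1+\eps)/(1-\eps)$. Apply Theorem \ref{T:subspace} to $j(V)$. As $\eps$ is arbitrary, $V$ is $p$-nuclear.

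\smallskip
(i)$\Rightarrow$(iii) for unital $A$. Let $T_i=\psi_i\varphi_i\to\mathrm{id}_B$ be the maps in the definition of $p$-nuclearity. Note that $\lambda_s\in B$ for all $s\in G$.

Choose unit vectors $\xi_0\in E$ and $\eta_0\in E^*$ with $\la\xi_0,\eta_0\ra=1$. The map $x\mapsto[\la x_{u,t}\xi_0,\eta_0\ra]$ from $B$ to $\cB(l^p(G))$ is $p$-completely contractive and sends $\lambda_s$ to $\lambda_s$. Compose it with $\psi_i$ and apply Lemma \ref{L:exact} with $b_s=\varphi_i(\lambda_s)$. It follows that $G$ is exact.

Perturbing the ranges of the $T_i$ into the spaces $B_S$ and rescaling gives the Fej\'er property.

Finally, the maps $\theta_i=E_e\circ T_i|_A$ are $p$-completely contractive, have finite rank and converge pointwise to $\mathrm{id}_A$. By Lemma \ref{L:mult}, for each $s\in G$ the map
\[
x\longmapsto T_i(\lambda_sx\lambda_{s^{-1}})-\lambda_sT_i(x)\lambda_{s^{-1}}
\]
tends to $0$ in $\|\cdot\|_{cb}$. Since $E_e(\lambda_sx\lambda_{s^{-1}})=\alpha_s(E_e(x))$, we obtain $\|\theta_i\alpha_s-\alpha_s\theta_i\|_{cb}\to0$. \qed

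\medskip
The following example shows that the hypothesis on $\alpha$ cannot be dropped.

\begin{eg}\label{E:isometric}
Let $p\in(1,\infty)\setminus\{2\}$. Let $H$ be a nonexact group with a finite symmetric generating set $S\ni e$; such groups were constructed by M. Gromov and by D. Osajda, see \cite{Osajda}. For $k\in\bZ$, let $P_k$ be the projection of $l^p(H)$ onto the ball of radius $|k|$. The formula
\[
j_k(c)=\bigoplus_{z\in\bT^S}\Big(\sum_sc_sz_s\Big)\ \oplus\ P_k\Big(\sum_sc_s\lambda_s\Big)P_k
\]
represents $l^1(S)$ isometrically on an $L^p$-space. Let $A_k$ be the algebra of all operators
\[
\begin{pmatrix}a&j_k(c)\\0&b\end{pmatrix},\qquad a,b\in\bC,\ c\in l^1(S).
\]
The norm of this operator is the $M_2^p$-norm of $\left(\begin{smallmatrix}|a|&\|c\|_1\\0&|b|\end{smallmatrix}\right)$, which does not depend on $k$. So the shift is an isometric action $\alpha$ of $\bZ$ on the $c_0$-sum $A=\bigoplus_kA_k$. Replacing $\bT^S$ by a fine finite net embeds $A_k$ almost $p$-completely isometrically in a matrix algebra. By Theorem \ref{T:subspace} each $A_k$ is $p$-nuclear, and hence so is $A$.

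For $x=\sum a_n\lambda_n$ in $B=F^p_\lambda(\bZ,A,\alpha)$, let $j_0(c)$ be the upper right corner of the $A_0$-component of $a_0$, and put $\Theta(x)=\sum c_s\lambda_s\in\cB(l^p(H))$. By \eqref{E:matrix}, each $P_k\Theta(x)P_k$ is a fixed compression of a diagonal entry of $x$. Therefore $\Theta$ is $p$-completely contractive. Also each $\lambda_s$, $s\in S$, is the image under $\Theta$ of a contraction. If $B$ were $p$-nuclear, Lemma \ref{L:exact} would give \eqref{E:exact} for the generating set $S$ and every $\eps>0$. Then $H$ would be exact. So $B$ is not $p$-nuclear.
\end{eg}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{C:group}]
Take $A=\bC$ in Theorem \ref{T:main}, and recall that $F^p_\lambda(G)$ has the $p$-CCAP if and only if $\Lambda_p(G)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:action}]
If $h$ is as in \eqref{E:Gilbert}, then by \eqref{E:Schur} the map $\sum a_s\lambda_s\mapsto\sum h(s)a_s\lambda_s$ is $p$-completely contractive. So $\Lambda_p(G)=1$ implies that $\alpha$ has the Fej\'er property, and (i) follows from Theorem \ref{T:main}.

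For (ii), it remains to show that $\alpha$ has the equivariant approximation property when $A$ is $p$-nuclear. Fix finite sets $\mathcal A\subset A$ and $S\subset G$, and $\eps>0$. Choose a nonempty finite set $\mathcal F\subset G/H$ with $|s\mathcal F\triangle\mathcal F|\le\eps|\mathcal F|$ for $s\in S$.

The point-norm closure $K$ of $\alpha(H)$ is a compact group of $p$-completely isometric automorphisms. The set $\bigcup_{gH\in\mathcal F}K\alpha_{g^{-1}}(\mathcal A)$ is compact, so there is a $p$-completely contractive finite-rank map $\theta$ which is within $\eps$ of the identity on it. By the Peter--Weyl theorem, the vectors whose $K$-orbit spans a finite-dimensional space are dense in $A$. After a perturbation, we may thus assume that the range of $\theta$ lies in a finite-dimensional $K$-invariant subspace. Then $\bar\theta=\int_K\beta\theta\beta^{-1}\,d\beta$ has finite rank and commutes with $\alpha(H)$. The map
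\[
\theta'=\frac1{|\mathcal F|}\sum_{gH\in\mathcal F}\alpha_g\bar\theta\alpha_{g^{-1}}
\]
is well defined, $p$-completely contractive and of finite rank. It is within $\eps$ of the identity on $\mathcal A$, and $\|\alpha_s\theta'\alpha_{s^{-1}}-\theta'\|_{cb}\le\eps$ for $s\in S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Bernoulli}]
Let $X=\{\pm1\}^G$ and let $C(X)$ act by multiplication on $l^p(X)$. Averaging over all but finitely many coordinates shows that $C(X)$ is $p$-nuclear. If $G$ is amenable, apply Corollary \ref{C:action} (ii) with $H=\{e\}$.

Conversely, suppose that the crossed product is $p$-nuclear. We use a spectral gap argument of the kind found in \cite{OP}. Fix a finite $S\subset G$ and $\eps\in(0,1/100)$. By Theorem \ref{T:main} there is a finite-rank contraction $\theta$ on $C(X)$ with $\|\theta\alpha_s-\alpha_s\theta\|\le\eps$ for $s\in S$, which moves the indicator functions of the sets $\{x_e=\pm1\}$ by at most $\eps$. The positive measures $\nu_x=|\theta^*\delta_x|$ depend norm continuously on $x\in X$, and
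\[
\|\nu_x\|\le1,\qquad\nu_x\{y:y_e=x_e\}\ge1-\eps,\qquad\|s\nu_x-\nu_{sx}\|\le\eps\quad(s\in S).
\]

Let $\mathcal H$ be the Hilbert space generated by the square roots of finite positive measures on $X$, with $\la\sqrt\nu,\sqrt{\nu'}\ra=\int\sqrt{d\nu\,d\nu'}$. The group $G$ acts unitarily on $\mathcal H$, and $\|\sqrt\nu-\sqrt{\nu'}\|^2\le\|\nu-\nu'\|$. Give $X$ its Haar measure. Then $\zeta(x)=\sqrt{\nu_x}$ defines a vector in the unit ball of $L^2(X,\mathcal H)$, which the diagonal action of each $s\in S$ moves by at most $\sqrt\eps$.

Expand $\zeta(x)=\sum_J\zeta_J\prod_{g\in J}x_g$, where $J$ runs over the finite subsets of $G$. If $x_e\ne x'_e$, then $\|\zeta(x)-\zeta(x')\|^2\ge2-2\eps-4\sqrt\eps\ge1$. Taking $x$ and $x'$ independent, we get
\[
\sum_{J\neq\emptyset}\|\zeta_J\|^2=\frac12\,\bE\|\zeta(x)-\zeta(x')\|^2\ge\frac14 .
\]
So the positive function $\mu=\sum_{J\ne\emptyset}\|\zeta_J\|^2\,|J|^{-1}1_J\in l^1(G)$ has norm at least $1/4$. For $s\in S$,
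\[
\|s\mu-\mu\|_1\le\sum_J\big|\|\zeta_{s^{-1}J}\|^2-\|\zeta_J\|^2\big|\le2\sqrt\eps .
\]
By Reiter's condition, $G$ is amenable.
\end{proof}

\end{document}
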